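\documentclass{article}

\title{Finitary weak isomorphism does not imply\\ finitary isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\iid}{i.i.d.}
\DeclareMathOperator{\dil}{dil}

\begin{document}

\maketitle

\begin{abstract}
  Ornstein's theory shows that a process which is weakly isomorphic to an i.i.d.\ process is isomorphic to it.
  We prove that the finitary version of this statement is false, at every finite positive entropy, even when both factor maps are invertible and have coding windows with exponential tails.
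  In fact, the finitary weak isomorphism class of an i.i.d.\ process splits into continuum many finitary isomorphism classes.
  We deduce that the theorem that a finitary Markov chain is finitarily isomorphic to an i.i.d.\ process has no analogue for countable-state Markov random fields in dimensions two and higher.
\end{abstract}

\section{Introduction}

The classification of \iid\ (independent and identically distributed) processes was achieved in two steps.
Sinai~\cite{sinai} showed that two such processes of equal entropy are factors of each other, and Ornstein~\cite{ornstein} showed that they are isomorphic.
The second step is an instance of a general principle: any process which admits factor maps both from and onto a given \iid\ process is isomorphic to it.
In this note we show that this principle fails for finitary maps.

All processes below are stationary.
A \textbf{factor} of $Y=(Y_v)_{v\in\Z}$ is a process $X=\varphi(Y)$, where $\varphi$ is measurable and commutes with the shift.
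It is \textbf{finitary} if one can compute $X_0$ by reading $Y$ on $[-r,r]$ for $r=0,1,2,\dots$, up to an almost surely finite stopping time $R$, called a \textbf{coding window}.
The window has \textbf{exponential tails} if $\P(R\ge r)\le Ce^{-cr}$ for some $C,c>0$ and all $r$.
Two processes are \textbf{finitarily weakly isomorphic} if each has the law of a finitary factor of the other.
They are \textbf{finitarily isomorphic} if the two finitary maps can be chosen to be inverse to one another.
A process is \textbf{finitarily Bernoulli} if it is finitarily isomorphic to an \iid\ process, on any state space.
We call a factor map \textbf{invertible} if it has a measurable inverse, defined almost everywhere, which is not required to be finitary.

\begin{thm}\label{thm:main}
  For every $h\in(0,\infty)$ there exist an \iid\ process $U$ of entropy $h$ and a process $X$, both on countable state spaces, with the following properties.
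  \begin{enumerate}[label=\textup{(\roman*)}]
    \item There are invertible finitary factor maps from $U$ onto $X$ and from $X$ onto $U$, with coding windows which have exponential tails.
    \item $X$ is not finitarily Bernoulli. Neither is $(X,Z)$, for any process $Z$ independent of $X$.
  \end{enumerate}
\end{thm}

By (i), the processes $X$ and $U$ have the same finitary factors, and are finitary factors of the same processes.
Thus no obstruction to the existence of a finitary factor map, in either direction, can tell them apart.
What does tell them apart is a rare event which occurs along a sparse sequence of scales.
The set of these scales turns out to be an invariant.

\begin{thm}\label{thm:many}
  For every $h\in(0,\infty)$ there exist an \iid\ process $U$ of entropy $h$ and processes $X^\Lambda$, indexed by the sets $\Lambda\subset\N$, each of which satisfies~\textup{(i)}, such that $X^\Lambda$ and $X^{\Lambda'}$ are finitarily isomorphic if and only if $\Lambda\triangle\Lambda'$ is finite.
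\end{thm}

We remark that infinite state spaces play no role once the tail bounds are dropped.
Each $X^\Lambda$ consists of a copy of $U$ together with a finite-valued process.
By \cite{rudolph82,ks}, the copy of $U$ is finitarily isomorphic to any finite-valued \iid\ process of entropy $h$.
Hence every non-constant finite-valued \iid\ process, for example a sequence of fair coins, is finitarily weakly isomorphic to continuum many finite-valued processes, no two of which are finitarily isomorphic.

None of this can happen for Markov chains.
If a Markov chain on a countable state space is a finitary factor of an \iid\ process, then it is aperiodic and has exponential return times \cite[Proposition~3]{as}, and it is therefore finitarily Bernoulli \cite{rudolph82,spinka}.
Our last result shows that this is special to one dimension.
A process $W$ on $\Z^d$ is a \textbf{Markov random field} if, for every finite $D\subset\Z^d$, the conditional law of $W$ on $D$ given its values outside $D$ depends only on the values at the sites adjacent to $D$.

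\begin{thm}\label{thm:mrf}
  For every $d\ge2$, there is a Markov random field on $\Z^d$ with a countable state space which is finitarily weakly isomorphic to an \iid\ process of finite entropy, but is not finitarily Bernoulli.
\end{thm}

The corresponding question for Markov random fields with a finite state space is not settled here; see Section~\ref{sec:open}.

\subsection{Prior results}

Keane and Smorodinsky~\cite{ks} proved that finite-valued \iid\ processes of equal entropy are finitarily isomorphic.
Rudolph gave a criterion for a process to be finitarily Bernoulli~\cite{rudolph81}, and verified it for mixing countable-state Markov chains of finite entropy with exponential return times~\cite{rudolph82}.
Angel and Spinka~\cite{as} expressed Markov chains with exponential return times as finitary factors of \iid\ processes with exponential tails, and Spinka~\cite{spinka} gave a direct proof of Rudolph's theorem which also covers infinite entropy.
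Theorem~\ref{thm:main} shows that, beyond Markov chains, codings with exponential tails do not lead to an isomorphism, even if they exist in both directions and lose no information.

On the negative side, Marton and Shields~\cite{ms} showed that finitary factors of \iid\ processes obey exponential large deviation bounds, and van den Berg and Steif~\cite{bs} used this to show that phase transitions obstruct finitary codings.
The work closest to ours is that of Gabor~\cite{gabor}, who disproved the finitary versions of three theorems: that factors of \iid\ processes are isomorphic to \iid\ processes, Sinai's factor theorem, and the weak Pinsker property.
In particular, the existence of a finitary factor of an \iid\ process which is not finitarily Bernoulli is due to him.
The new point in Theorem~\ref{thm:main} is that $X$ also has an \iid\ finitary factor of full entropy, which even generates it.
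To our knowledge, it was not known whether such a process must be finitarily Bernoulli.
In the measurable category, weakly isomorphic systems which are not isomorphic do exist (see, e.g., \cite{rudolph79}), but they cannot be Bernoulli.

We borrow two standard ideas.
Our maps are infinite compositions of marker automorphisms, which go back to Hedlund~\cite{hedlund}.
We also use the observation, found for instance in the proof of \cite[Proposition~3]{as}, that a finitary factor of an \iid\ process is exponentially unlikely to avoid a given state for a long time.

\subsection{Outline}

The proof of Theorem~\ref{thm:main} has three parts.

The first part is an obstruction to finitary isomorphism.
Let $E_k$ be events of positive probability and let $\ell_k\to\infty$ be integers.
We say that a process $Z$ is \textbf{typical} along $(E_k,\ell_k)$ if, for every $M$, the measures
\[ \frac1{\ell_k}\sum_{v=0}^{\ell_k-1}\P\big((Z_{v-M},\dots,Z_{v+M})\in\cdot \mid E_k\big) \]
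converge in total variation to the law of $(Z_{-M},\dots,Z_M)$.
In words, conditioning on $E_k$ is not visible in the local statistics of $Z$ on $[0,\ell_k)$.

We say that $(E_k,\ell_k)$ is an \textbf{anomaly} of a process $X$ if there are finitary factors $B,\xi^1,\xi^2,\dots$ of $X$ as follows.
The process $B$ is $\{0,1\}$-valued with $\P(B_0=0)>0$.
Each $\xi^m$ is \iid, with the same fully supported marginal $\pi$ on a finite set.
Finally, for some $\gamma>0$ and some sequence $(z_v)_{v\ge0}$ in this set,
\begin{enumerate}[label=(A\arabic*)]
  \item on $E_k$, we have $B_v=1$ for all $-\gamma\ell_k\le v<0$;
  \item $\displaystyle\lim_{m\to\infty}\limsup_{k\to\infty}\frac1{\ell_k}\sum_{v=0}^{\ell_k-1}\P(\xi^m_v\ne z_v\mid E_k)=0$;
  \item $\displaystyle\P(E_k)\ge e^{-o(\ell_k)}\prod_{v=0}^{\ell_k-1}\pi(z_v)$.
\end{enumerate}
Thus $E_k$ nearly prescribes a word to the right of the origin and forces a large deviation to the left of it, at a total cost which is no more than that of the word alone.

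\begin{prop}\label{prop:obstruction}
  Let $X$ be a finitary factor of an \iid\ process $Y$.
  Then $Y$ is not typical along any anomaly of $X$.
\end{prop}

The second part is the construction.
For each $k\in\Lambda$, we apply to $U$ a measure-preserving local map which occasionally takes a run of zeros of length $2n_k$, erases it, and writes a fixed typical-looking word on its right half.
To compensate, the map also turns such words back into runs of zeros, but it does so one letter at a time.
Because of this asymmetry, the infinite composition of these maps is finitary, while its inverse need not be.
The process $X^\Lambda$ consists of the resulting \iid\ process, together with marks on the left halves of the erased runs.
The precise definition is given in Section~\ref{sec:construction}.

\begin{prop}\label{prop:coding}
  For every $h\in(0,\infty)$ and $\Lambda\subset\N$, the processes $U$ and $X^\Lambda$ are well defined, $U$ is \iid\ with entropy $h$, and property~\textup{(i)} of Theorem~\ref{thm:main} holds.
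\end{prop}

The third part is to show that an erased run produces an anomaly, and that it leaves no visible trace on its right half.

\begin{lemma}\label{lem:anomaly}
  If $\Lambda$ is infinite, then $X^\Lambda$ has an anomaly $(E_k,\ell_k)_{k\in\Lambda}$ along which $X^\Lambda$ is typical.
\end{lemma}

\section{Proofs}

We begin with an observation which is used throughout: \emph{a finitary factor of a typical process is typical.}
Indeed, let $Z'$ be a finitary factor of $Z$, and fix $M$ and $\delta>0$.
Choose $M'$ so that, with probability at least $1-\delta$, the coding windows of all sites in $[-M,M]$ stay inside $[-M',M']$.
This event, and the values of $Z'$ on $[-M,M]$ when it occurs, are determined by the values of $Z$ on $[-M',M']$.
This holds almost surely, and hence also given $E_k$.
It follows that the total variation distance in the definition of typicality for $Z'$ is at most $\delta+o(1)$.

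\subsection{Proof of Theorem~\ref{thm:main}}

Take $X:=X^\N$.
Property (i) holds by Proposition~\ref{prop:coding}.
Let $(E_k,\ell_k)$ be the anomaly given by Lemma~\ref{lem:anomaly}, and realize $Z$ independently of $X$ and of the events $E_k$.
Then $(E_k,\ell_k)$ is an anomaly of $(X,Z)$, along which $(X,Z)$ is typical.
Suppose that $(X,Z)$ is finitarily isomorphic to an \iid\ process $Y$.
Since $Y$ is a finitary factor of $(X,Z)$, it is typical.
Since $(X,Z)$ is a finitary factor of this same $Y$, this contradicts Proposition~\ref{prop:obstruction}.
A constant $Z$ gives the statement about $X$ itself.
\qed

\subsection{Proof of Proposition~\ref{prop:obstruction}}

Suppose that $Y$ is typical along an anomaly $(E_k,\ell_k)$ of $X$.
Note that $B$ and the $\xi^m$ are finitary factors of $Y$.
We shall find two independent events, one on each side of the origin, which together contain at least half of $E_k$.

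We start on the left.
Choose $\rho$ so that, with positive probability, $B_0=0$ and the coding window of $B$ at $0$ is at most $\rho$.
Let $L_k$ be the event that this happens at none of the sites $-(2\rho+1)j$ with $1\le j\le\gamma\ell_k/(2\rho+1)$.
These sites involve disjoint sets of variables $Y_v$, all with $v<0$.
Hence $L_k$ is determined by $(Y_v)_{v<0}$, and there is $c>0$ such that
\[ \P(L_k)\le e^{-c\ell_k} \]
for large $k$.
By (A1), $E_k\subset L_k$.

We turn to the right.
Let $\pi_*$ be the smallest atom of $\pi$, and choose $\eps\in(0,1)$ so small that $\sum_{j\le\eps\ell}\binom{\ell}{j}\pi_*^{-j}\le e^{c\ell/2}$ for all $\ell$.
Fix $m$ for which the upper limit in (A2) is less than $\eps/5$.
Let $R_v$ be the coding window of $\xi^m$ at $v$, as a factor of $Y$, and fix $M$ with $\P(R_0>M)<\eps/5$.
Call $v\in[0,\ell_k)$ \emph{bad} if
\[ v<M \qquad\text{or}\qquad R_v>M \qquad\text{or}\qquad \xi^m_v\ne z_v, \]
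and let $F_k$ be the event that at most $\eps\ell_k$ sites are bad.
The set of bad sites is determined by $(Y_v)_{v\ge0}$, so that $F_k$ is independent of $L_k$.
On $F_k$, the process $\xi^m$ differs from $z$ in at most $\eps\ell_k$ places in $[0,\ell_k)$.
Summing over the set of these places gives
\[ \P(F_k)\le e^{c\ell_k/2}\prod_{v=0}^{\ell_k-1}\pi(z_v). \]

Since $Y$ is typical and $\{R_v>M\}$ is a local event, the expected number of bad sites given $E_k$ is at most $\eps\ell_k/2$ for large $k$.
By Markov's inequality, $\P(F_k\mid E_k)\ge\frac12$.
Therefore
\[ \P(E_k)\le2\P(L_k\cap F_k)=2\P(L_k)\P(F_k)\le2e^{-c\ell_k/2}\prod_{v=0}^{\ell_k-1}\pi(z_v), \]
which contradicts (A3).
\qed

\subsection{Proof of Proposition~\ref{prop:coding}}\label{sec:construction}

We first carry out the construction on an auxiliary \iid\ process $\omega$, and then dilute it with blanks in order to reach the prescribed entropy.

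\paragraph{The source.}
For $k\in\N=\{1,2,\dots\}$, define
\[ n_1:=100,\qquad n_{k+1}:=n_k^4,\qquad \alpha_k:=e^{-\sqrt{n_k}},\qquad q_k:=2n_k\alpha_k. \]
We shall use that $\delta_k:=\sum_{l>k}7n_lq_l$ satisfies
\begin{equation}\label{eq:delta}
  \delta_k\le e^{-n_k^2/2}\qquad\text{for large }k.
\end{equation}
Let $\omega_i=(a_i,b_i,c_i,s^1_i,s^2_i,\dots)$ for $i\in\Z$, where all coordinates are independent.
Here $a_i$ is uniform in $\F_2$ and $b_i$ is uniform in $\F_2^2$.
The variable $s^k_i$ takes each integer value in $[-n_k,n_k)$ with probability $\alpha_k$, and is empty otherwise.
If it is not empty, we say that there is a \textbf{head} of level $k$ at $i$, whose \textbf{anchor} is $i-s^k_i$.
The finite-valued variable $c_i$ is never read or changed, and only serves to adjust the entropy.
Almost surely each site has finitely many heads, so that $\omega_i$ takes countably many values, and its entropy $H(\omega_0)$ is finite.

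Choose $p\in(0,1)$ small, and then the law of $c_0$, so that
\[ -p\log p-(1-p)\log(1-p)+pH(\omega_0)=h. \]
Let $\pi$ give mass $1-p$ to a blank symbol and mass $p/4$ to each element of $\F_2^2$.
Fix a sequence $(z_v)_{v\ge0}$ in which every finite word appears with the frequency given by the product measure with marginal $\pi$.
Let $w_0,w_1,\dots$ be the non-blank letters of $z$, in order.

\paragraph{One level.}
Fix $k$ and write $n=n_k$.
In this paragraph, all heads are of level $k$.
Let $t\in\Z$ and $0\le j\le n-1$.
We say that $t$ is \textbf{active in phase $j$} if
\begin{enumerate}[label=(\alph*)]
  \item there are heads at $t-1-j$ and at $t+j$, both with anchor $t$, and no other head has its anchor in $(t-2n,t+2n)$;
  \item $a_i=0$ for $t-j\le i<t+j$, and $b_{t+i}=w_i$ for $j\le i\le n-2$.
\end{enumerate}
Put $I_t:=[t-n,t+n)$.
If $t$ satisfies (a), then $I_t$ contains no heads other than these two.
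Moreover, the intervals $I_t$ of distinct sites satisfying (a) are disjoint.

For $0\le i\le n-2$, let $\sigma_i$ be the substitution
\[ \big((a_{t-1-i},a_{t+i}),\ b_{t+i}\big)\ \longmapsto\ \big(b_{t+i}+w_i,\ (a_{t-1-i},a_{t+i})+w_i\big). \]
These are commuting involutions.
Define a map $\theta_k$ by doing the following simultaneously at all active sites $t$.
\begin{itemize}
  \item If the phase is $j<n-1$, apply $\sigma_j$ and move each of the two heads outward by one site, keeping its anchor. We call this a \textbf{step}.
  \item If the phase is $n-1$, apply all of $\sigma_0,\dots,\sigma_{n-2}$ and move the two heads to $t-1$ and $t$, keeping their anchor. We call this a \textbf{jump}, and we say that it \textbf{marks} the left half $[t-n,t)$ of $I_t$.
\end{itemize}
In either case, only $I_t$ is affected, and afterwards $t$ is active in the next phase modulo $n$.
Since anchors do not change and the intervals are disjoint, no inactive site becomes active.
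In the course of $n$ applications of $\theta_k$, each $\sigma_i$ is applied exactly twice at each active site, so that $\theta_k^n$ is the identity.
The output and the marks at a site depend only on the input within distance $4n$.
In particular, $\theta_k$ and its inverse both have finite range.

The map $\theta_k$ preserves the law of $\omega$.
To see this, note that the same rule defines a bijection of the configurations on any sufficiently long cycle.
This bijection preserves the probability of each configuration, because $a$ and $b$ are uniform and the number of heads is unchanged.
As $\theta_k$ has finite range, the claim follows.

\paragraph{All levels.}
From now on, $\theta_k$ is replaced by the identity, with no marks, when $k\notin\Lambda$.
For $k\ge0$, define
\[ \omega^k:=\lim_{K\to\infty}\theta_{k+1}\circ\theta_{k+2}\circ\dots\circ\theta_K(\omega), \]
so that higher levels act first.
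The map $\theta_K$ only changes sites within distance $2n_K$ of a head of level $K$, and the composition of the lower levels has range at most $8n_{K-1}\le n_K$.
Hence the terms with indices $K-1$ and $K$ differ at a given site with probability at most $7n_Kq_K$.
By Borel--Cantelli, the sequence is almost surely eventually constant at every site.
Thus each $\omega^k$ has the law of $\omega$, and $\omega^{k-1}=\theta_k(\omega^k)$.

Heads of level $k$ are moved only by $\theta_k$, so they are the same in $\omega^k$ as in $\omega$.
Almost surely, only finitely many levels $k$ have a head within distance $2n_k$ of a given site.
Therefore, at every site,
\begin{equation}\label{eq:inverse}
  \omega=\lim_{k\to\infty}\omega^k=\lim_{k\to\infty}\theta_k^{-1}\circ\dots\circ\theta_1^{-1}(\omega^0).
\end{equation}
Let $A^k_i$ be the indicator that $i$ is marked when $\theta_k$ is applied to $\omega^k$, and let $A_i:=\max_kA^k_i$.
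By \eqref{eq:inverse}, both of the factor maps
\begin{equation}\label{eq:maps}
  \omega\ \longmapsto\ (\omega^0,A)\ \longmapsto\ \omega^0
\end{equation}
are invertible.
The second has coding window $0$.

\paragraph{The coding window.}
Let us show that the first map in \eqref{eq:maps} is finitary with exponential tails.
Call $i$ a \textbf{wall} if, in $\omega$, we have $a_i=1$ and there is no head of any level at $i$.
A step changes $a$ only at the sites of its two heads.
Just before a jump, every site of its interval either has $a=0$ or carries a head of the level of the jump.
Considering the highest level at which the value of $a$ at a wall might change, we see that it never does.
Consequently,
\begin{equation}\label{eq:wall}
  \text{the interval of a jump contains no wall.}
\end{equation}

Given $r\ge1$, let $k$ be the least level with $n_k>r$.
A head of level $k$ determines the pair $(t,j)$ for which it could take part in (a).
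Condition (b) for this pair puts one requirement on each site of $[t-j,t+n_k-2]$.
This interval has at least $r$ sites, and it contains the head or is adjacent to it.
Thus at least $r$ of the requirements concern sites within distance $r$ of the head.
Call the head \emph{blocked} if $\omega$ violates one of these nearby requirements.
Given the heads, this fails to happen with probability at most $2^{-r}$.

Let $G_r$ be the event that
\begin{itemize}
  \item $\omega$ has no head of level greater than $k$ in $[-11r,11r]$;
  \item among any $r$ consecutive sites of $[-11r,11r]$ there is a wall;
  \item every head of $\omega$ of level $k$ in $[-9r,9r]$ is blocked.
\end{itemize}
This event is determined by $\omega$ on $[-11r,11r]$.
Walls form an \iid\ set of positive density, so \eqref{eq:delta} and a union bound give $\P(G_r^c)\le Ce^{-cr}$.

Suppose that $G_r$ occurs.
The interval of a jump of level at least $k$ has length greater than $2r$, so by \eqref{eq:wall} it cannot meet $[-10r,10r]$.
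In particular, $A^l_0=0$ for all $l\ge k$.
A step only changes sites within distance one of its heads.
Hence $\omega^k=\omega$ on $[-10r,10r]$.
It follows that no head of level $k$ in $[-9r,9r]$ belongs to an active site of $\omega^k$, so that $\omega^{k-1}=\omega$ on $[-8r,8r]$.
Finally, the levels $l<k$ have $n_l\le r$, and their total range is at most $8r$.
Thus $(\omega^0_0,A_0)$ is determined by $\omega$ on $[-8r,8r]$.
We conclude that $11\min\{r:G_r\text{ occurs}\}$ is a coding window with exponential tails.

\paragraph{Dilution.}
Let $\dots<\tau_{-1}<0\le\tau_0<\tau_1<\cdots$ enumerate an \iid\ subset of $\Z$ of density $p$, independent of $\omega$.
For a factor $Z$ of $\omega$, let $\dil(Z)$ be the process which equals $Z_i$ at $\tau_i$ and is blank elsewhere.
We refer to $i$ as the \textbf{index} of the site $\tau_i$.
Define
\[ U:=\dil(\omega),\qquad U^k:=\dil(\omega^k),\qquad X^\Lambda:=\dil(\omega^0,A). \]
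Then $U$ is \iid\ with entropy $h$, and each $U^k$ has the law of $U$.
The maps \eqref{eq:maps} induce invertible finitary factor maps $U\mapsto X^\Lambda\mapsto U^0$.
Their coding windows still have exponential tails, since an interval of length $r$ is exponentially unlikely to contain fewer than $pr/2$ non-blank sites.
\qed

\medskip

We note for later use that each $U^m$ is a finitary factor of $X^\Lambda$, since $\omega^m$ is obtained from $\omega^0$ by a map of finite range.

\subsection{Proof of Lemma~\ref{lem:anomaly}}

Write $X=X^\Lambda$ and let $k\to\infty$ in $\Lambda$.
Let $\ell_k$ be the position in $z$ of the letter $w_{n_k-1}$.
Thus the non-blank letters among $z_0,\dots,z_{\ell_k-1}$ are $w_0,\dots,w_{n_k-2}$, and $\ell_k\sim n_k/p$.
Let $E_k$ be the event that
\begin{itemize}
  \item the blanks of $U$ in $[0,\ell_k)$ are in the same places as those of $z$, and
  \item $\theta_k$ performs a jump at $t=0$ when it is applied to $\omega^k$.
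\end{itemize}
The second condition is equivalent to $0$ being active in phase $0$, at level $k$, in $\omega^{k-1}$.
Let $B_v$ be the indicator that $v$ is blank or has a marked index.
Let $\xi^m$ be the process obtained from $U^m$ by keeping only the blanks and the $b$-coordinates.
It is \iid\ with marginal $\pi$.

On $E_k$, the indices in $[-n_k,0)$ are marked, so that (A1) holds for a suitable $\gamma>0$.
Since $\omega^{k-1}$ has the law of $\omega$, and every head with anchor in $(-2n_k,2n_k)$ lies in $(-3n_k,3n_k)$, we have
\[ \P(E_k)\ge\alpha_k^2(1-6n_kq_k)\prod_{v=0}^{\ell_k-1}\pi(z_v). \]
This proves (A3).
It also shows that $\P(E_k)\ge e^{-Cn_k}$ for large $k$, so that by \eqref{eq:delta},
\begin{equation}\label{eq:negligible}
  \delta_k=o(\P(E_k)).
\end{equation}

We next show that the other high levels rarely interfere.
For $m<k$, call an index $i$ \textbf{$m$-quiet} if, for every $l>m$ other than $k$, there is no head of level $l$ in $\omega$ within distance $3n_l$ of $i$.
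In this case, none of these levels changes or marks anything within distance $n_{m+1}$ of $i$.
The heads of levels below $k$ are the same in $\omega$ and in $\omega^{k-1}$, and hence are independent of $E_k$.
Using \eqref{eq:negligible} for the levels above $k$, we obtain, uniformly in $i$,
\begin{equation}\label{eq:quiet}
  \P(i\text{ is not $m$-quiet}\mid E_k)\le\delta_m+\frac{\delta_k}{\P(E_k)}=\delta_m+o(1).
\end{equation}
For $v\in[0,\ell_k)$, let $i(v)$ be the number of non-blank letters among $z_0,\dots,z_{v-1}$.
On $E_k$ we have $\xi^{k-1}_v=z_v$, and if $i(v)$ is $m$-quiet then $\xi^m_v=\xi^{k-1}_v$.
Thus \eqref{eq:quiet} gives (A2).

It remains to show that $X$ is typical.
Consider first the law of $U^{k-1}$ on $[0,\ell_k)$ given $E_k$.
Its blanks and $b$-coordinates are given by $z$, and it has exactly one head of level $k$.
All its remaining coordinates are independent, with their unconditioned laws.
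By the choice of $z$, and since $q_k\to0$, the measures
\begin{equation}\label{eq:typical}
  \frac1{\ell_k}\sum_{v=0}^{\ell_k-1}\P\big((U^{k-1}_{v-M},\dots,U^{k-1}_{v+M})\in\cdot\mid E_k\big)
\end{equation}
converge in total variation to the law of $(U_{-M},\dots,U_M)$, for every $M$.

Let $\Psi_m$ be the finitary map which applies only the levels up to $m$, and records their marks.
As in the observation at the start of this section, the convergence in \eqref{eq:typical} passes to $\Psi_m(U^{k-1})$, the limit being given by $\Psi_m(U)$.
Fix $M$, and let $m$ be so large that $n_{m+1}\ge M+8n_m$.
On $E_k$, level $k$ marks no index in $[0,n_k)$.
Hence, if $M\le v<\ell_k-M$ and $i(v)$ is $m$-quiet, then $X$ and $\Psi_m(U^{k-1})$ agree on $[v-M,v+M]$.
Similarly, without conditioning, $X$ and $\Psi_m(U)$ agree on $[-M,M]$ with probability at least $1-\delta_m$.
By \eqref{eq:quiet}, the total variation distance in the definition of typicality for $X$ is at most $2\delta_m+o(1)$.
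Letting $m\to\infty$ completes the proof.
\qed

\subsection{Proof of Theorem~\ref{thm:many}}

We use the same source and the same sequence $z$ for all $\Lambda$.
Property (i) holds by Proposition~\ref{prop:coding}.

Let us first show that removing finitely many levels does not change the finitary isomorphism class.
Each $A^l$ is a finite-range function of $\omega^0$.
Moreover, $A^l_i=1$ only if $i$ lies in a run of at least $n_l$ ones of $A$, and all such runs are finite by \eqref{eq:wall}.
Hence $(\omega^0,A)$ is finitarily isomorphic to $(\omega^0,(A^l)_{l\ge1})$.
By maps of finite range, the latter is isomorphic to $(\omega^m,(A^l)_{l>m})$, which is the same object for the set $\Lambda\cap(m,\infty)$.
After dilution, this shows that $X^\Lambda$ and $X^{\Lambda'}$ are finitarily isomorphic when $\Lambda\triangle\Lambda'$ is finite.

\medskip

For the converse, suppose that $\Lambda\setminus\Lambda'$ is infinite and that there is a finitary isomorphism from $X=X^\Lambda$ to $X^{\Lambda'}$.
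Let $X'$ be the image of $X$.
By \eqref{eq:inverse}, the source $U'$ of $X'$ is a function of $X'$, and so all the objects in the construction of $X'$ are defined on our probability space.
We denote them with primes.
Let $(E_k,\ell_k)$ be the anomaly of $X$ constructed above, restricted to $k\in\Lambda\setminus\Lambda'$.
Since $X$ is a finitary factor of $U'$, we will contradict Proposition~\ref{prop:obstruction} by showing that $U'$ is typical.

The processes $X'$ and $U'^m$ are finitary factors of $X$, and are therefore typical.
Let $D_{k,m}$ be the number of sites in $[0,\ell_k)$ at which $U'$ and $U'^m$ differ.
Since $U'$ and $U'^m$ have the same law, it suffices to prove that
\begin{equation}\label{eq:few}
  \lim_{m\to\infty}\limsup_{k\to\infty}\frac{\E[D_{k,m}\mid E_k]}{\ell_k}=0.
\end{equation}
The non-blank sites of $X'$ in $[0,\ell_k)$ have indices $[0,N)$, for some random $N\le\ell_k$.
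Each site counted by $D_{k,m}$ is changed by some level $l>m$, and $l\ne k$ because $k\notin\Lambda'$.

A level $l>k$ changes an index in $[0,N)$ only if $\omega'$ has a head of level $l$ within distance $2n_l$ of $[0,\ell_k)$.
For large $k$, the unconditioned probability that this happens for some $l>k$ is at most $\delta_k$.
By \eqref{eq:negligible}, these levels contribute $o(\ell_k)$ to $\E[D_{k,m}\mid E_k]$.

The levels $m<l<k$ leave traces in $X'$.
Let $P_m$ be the number of indices in $[0,N)$ at which $\omega'^0$ has a head of level greater than $m$.
Let $Q_m$ be the number of indices in $[0,N)$ which lie in a run of at least $n_{m+1}$ ones of $A'$.
An index changed by a step is within distance one of a head of the same level in $\omega'^0$, so there are at most $3P_m+2$ such indices in $[0,N)$.
Jumps whose intervals are not contained in $[0,N)$ account for at most $4n_{k-1}=o(\ell_k)$ indices.
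From the intervals of the remaining jumps, choose a subfamily with the same union which covers no point more than twice.
The left half of each interval is counted by $Q_m$, so the union has size at most $4Q_m$.

Both $P_m$ and $Q_m$ count the sites of $[0,\ell_k)$ at which a certain $\{0,1\}$-valued finitary factor of $X'$ equals one.
Since $X'$ is typical, $\E[P_m\mid E_k]/\ell_k$ and $\E[Q_m\mid E_k]/\ell_k$ converge to the densities of these two factors.
The densities tend to $0$ as $m\to\infty$, because each site has finitely many heads and the runs of $A'$ are finite.
This proves \eqref{eq:few}.
\qed

\subsection{Proof of Theorem~\ref{thm:mrf}}

Let $e_1,e_2$ be the first two coordinate vectors of $\Z^d$.
Let $Z$ be the process on $\Z^d$ whose restrictions to the lines parallel to $e_1$ are independent copies of $X^\N$.
Let $\zeta$ be an independent \iid\ process, uniform on $\{e_1,e_2\}$.
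By Proposition~\ref{prop:coding}, $(Z,\zeta)$ is finitarily weakly isomorphic to an \iid\ process of finite entropy.

On the other hand, $(Z,\zeta)$ is not finitarily Bernoulli.
Define typicality using the boxes $ve_1+[-M,M]^d$ with $0\le v<\ell_k$, and let $E_k$ be the events of Lemma~\ref{lem:anomaly} for the line through the origin.
Then $(Z,\zeta)$ is typical, and so are all its finitary factors.
The proof of Proposition~\ref{prop:obstruction} applies to an \iid\ process $Y$ on $\Z^d$, the only change being that $L_k$ and $F_k$ are now determined by $Y$ on two complementary half-spaces.
We conclude as in the proof of Theorem~\ref{thm:main}.

It remains to show that $(Z,\zeta)$ is finitarily isomorphic to a Markov random field.
Draw an arrow from each site $u$ to $u+\zeta_u$, and let $T_v$ be the set of sites from which $v$ can be reached along arrows, including $v$ itself.
The sites of $T_v$ at distance $j$ from $v$ form an interval on a diagonal.
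As $j$ increases, the length of this interval changes by $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$, until it hits $0$.
Thus $T_v$ is almost surely finite, and it is found by a finite exploration.

Let $W_v$ consist of the set $T_v$ and the restriction of $(Z,\zeta)$ to it, both translated by $-v$.
Then $W$ has a countable state space and is a finitary factor of $(Z,\zeta)$, and $W_v$ determines $(Z_v,\zeta_v)$.
Now let $D$ be a finite set and let $v\in D$.
The path of arrows from $v$ leaves $D$ at some site $u$ adjacent to $D$.
Since $T_v\subset T_u$, the value of $W_v$ can be read from $W_u$.
Hence $W$ on $D$ is a function of its values at the sites adjacent to $D$, and in particular $W$ is a Markov random field.
\qed

\section{Open problems}\label{sec:open}

The Markov random field in Theorem~\ref{thm:mrf} stores an unbounded amount of information at a single site.
With a finite state space, the information which can cross the boundary of a large box is negligible compared to its volume, and our construction is not available.

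\begin{question}
  Let $W$ be a Markov random field on $\Z^d$ with a finite state space which is a finitary factor of an \iid\ process.
  Is $W$ finitarily Bernoulli?
\end{question}

Theorem~\ref{thm:main} shows that a characterization of finitarily Bernoulli processes cannot be phrased only in terms of the existence of finitary factor maps.
It seems natural to look for one first in the class of codings studied in \cite{as}.

\begin{question}
  Which finitary factors of \iid\ processes with exponential tails are finitarily Bernoulli?
  In particular, if such a process is not typical along any of its anomalies, is its product with some \iid\ process finitarily Bernoulli?
\end{question}

\end{document}
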